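# An elementary counterexample to the asymptotic Morita formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dranishnikov's theorem that there is a proper geodesic metric space $Y$ of bounded geometry with $\operatorname{asdim}Y=\operatorname{asdim}(Y\times\mathbf R)=2$. Our space is assembled from copies of one annulus made of eight squares. The lower bound is a count of winding numbers, and the upper bound takes one application of Hopf's degree theorem. Independently, we give a short proof of his equality $\operatorname{asdim}_{\mathbf Z}X=\operatorname{asdim}X$ for proper spaces of finite asymptotic dimension.

## §0 Introduction

The asymptotic dimension of Gromov [Gr] is modelled on the covering dimension, and much of classical dimension theory has a large scale counterpart [Dr1]. For Morita's formula $\dim(X\times\mathbf R)=\dim X+1$ the counterpart holds for hyperbolic groups [Le]. It also holds for the asymptotic Assouad–Nagata dimension of a class of spaces that includes discrete groups [DS]. In general it fails, as Dranishnikov showed in [Dr2, Theorem 5.3]: *there is a proper geodesic metric space $Y$ of bounded geometry with $\operatorname{asdim}Y=\operatorname{asdim}(Y\times\mathbf R)=2$.*

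The proof in [Dr2] is the only earlier one we know. The space is built by repeatedly replacing triangles with blocks that depend on two primes. The lower bound comes from a nonzero class in asymptotic bounded cohomology. For the upper bound, an obstruction cocycle on the product of each block with a long interval is written as the coboundary of a bounded cochain. A quantitative obstruction theory then turns these cochains into uniformly Lipschitz maps.

We keep the outline of that example. The repeated substitution, the short loops forced to have large degree, and the pushing of the product into a 2-skeleton are all ideas from [Dr2, §§5–6]. The simplification comes from a different block (§2), a chain of identical annuli, each wrapped three times around the previous one. A single homotopy trades tripling along the circle for tripling along $\mathbf R$, and speed along $\mathbf R$ can be scaled away. Repeating this homotopy gives all the required maps by one formula (§3). Repeated use of a fixed homotopy is a familiar device in quantitative topology, see for instance [BGM]. For the lower bound a Sperner labelling suffices. Thus we need no bounded cohomology, anti-Čech approximations or quantitative obstruction theory.

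The other principal result of [Dr2] is the asymptotic Alexandroff theorem. The example no longer depends on it, but we prove it in §4, without the assumption that the space is geodesic.

## §1 Preliminaries

**Asymptotic dimension.** A family of sets is *$r$-disjoint* if points of different members are more than $r$ apart. It is *$D$-bounded* if all members have diameter at most $D$.

DEFINITION [Gr]. *One writes $\operatorname{asdim}X\le n$ if for each $r$ the space $X$ is covered by $n+1$ families which are $r$-disjoint and $D$-bounded for some $D$.*

**Square complexes.** A square complex is a union of embedded unit squares glued along edges and vertices. Each square carries the $\ell_1$-metric and the complex carries the induced path metric. Products carry the sum metric.

Opposite sides of a square remain at distance at least 1 in the complex. Indeed, take the function equal to 1 at the ends of one side and to 0 at all other vertices. Its bilinear extension to the squares is 1-Lipschitz.

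Let $K$ be an $m$-dimensional square or simplicial complex. For a cell $\tau$, let $\beta_\tau:K\to[0,1]$ be the barycentric coordinate of the center of $\tau$ in the barycentric subdivision. Simplices of this subdivision correspond to chains of cells, so:

- **(B1)** at every point some $\beta_\tau$ is at least $1/(m+1)$;
- **(B2)** $\beta_\tau\beta_{\tau'}=0$ for distinct cells of equal dimension;
- **(B3)** if $\beta_\tau(z)>0$, then every cell containing $z$ contains $\tau$.

On a square complex every $\beta_\tau$ is 2-Lipschitz, since the three coordinates on the triangle $0\le v\le u\le 1/2$ are $1-2u$, $2u-2v$ and $2v$.

**Hopf's theorem.** *If $W$ is a compact connected oriented 3-manifold, then every map $\partial W\to S^2$ of degree zero extends over $W$* [GP, Ch. 3, §6]. If the given map is piecewise linear (PL), then by relative simplicial approximation [Ze] the extension can be taken PL, and hence Lipschitz.

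## §2 Construction of the space

**The blocks.** Put $I=[0,1]$ and $Q=I^2$, and let
$$A=[0,3]^2\setminus(1,2)^2 .$$
This annulus consists of eight squares. Its outer circle $C^+$ has 12 edges and its inner circle $C^-$ has 4. Orient both counterclockwise, and fix a covering $w:C^+\to C^-$ of degree 3 that maps edges isometrically onto edges.

For $k\ge1$ the block $M_k$ is the union of copies $A_0,\dots,A_k$ of $A$, in which every $x\in C^+_{j+1}$ is identified with $w(x)\in C^-_j$. We put $\partial M_k=C_0^+$. Nothing is attached to the last circle $C_k^-$.

Let $f:[0,3]\to I$ take the values $0,\frac12,\frac12,1$ at $0,1,2,3$ and be linear in between. Define $\phi:M_k\to Q$ to be $f\times f$ on $A_0$ and the constant $(\frac12,\frac12)$ on the other annuli. This map is $\frac12$-Lipschitz.

**Substitution.** Given a square complex $K$, divide each edge into three and replace each square by a copy of $M_k$, attached along $\partial M_k$. Give all new squares unit size and call the result $K[k]$. Since $f(3-s)=1-f(s)$, the copies of $\phi$ agree on common edges. They define a $\frac12$-Lipschitz map $\phi:K[k]\to K$.

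Regard $Q$ as the corner square $[0,1]^2$ of $A_0\subset M_{k+1}=Q[k+1]$. For $i\ge 0$ this gives an increasing union
$$Y_i=\bigcup_{k>i}Q[k][k-1]\cdots[i+1],$$
and $Y_{i-1}=Y_i[i]$ for $i\ge 1$. Our space is $Y=Y_0$.

Put $X_0=Q$ and $X_k=Q[k]\cdots[1]$. Thus $X_k$ is $M_k$ with each square replaced by $X_{k-1}$, and its boundary $\partial X_k$ has four sides of $3^k$ edges each. Likewise $Y$ is $Y_k$ with each square replaced by a copy of $X_k$, which we call a *$k$-tile*. The composition of the maps $\phi$ is a $2^{-k}$-Lipschitz map
$$p_k:Y\to Y_k .$$
It takes each $k$-tile to its square and sides to sides. In particular, opposite sides of a $k$-tile are at distance at least $2^k$ in $Y$.

**Proposition 2.1.** *The space $Y$ is proper, geodesic and of bounded geometry.*

*Proof.* In $M_k$ each edge lies in at most 4 squares and each vertex in at most 9. Substitution preserves these bounds. Indeed, an old vertex or a third of an old edge lies in as many squares as before, and a new vertex on an old edge lies in twice as many squares as that edge did. So $Y$ is a connected, uniformly locally finite complex of unit squares. ∎

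## §3 The dimensions of $Y$ and $Y\times\mathbf R$

**The lower bound.** A labelling of the vertices of a square complex by $1,2,3$ defines a map of its 1-skeleton to the boundary of a triangle. So every oriented edge loop has a degree. For a loop of $l$ edges, the absolute value of the degree is at most $l/3$.

**Proposition 3.1.** *If no square of $X_k$ carries all three labels, then $\deg\partial X_k=0$.*

*Proof.* This is clear for $k=0$. For $k\ge1$ view $X_k$ as $M_k$ with its squares replaced by copies of $X_{k-1}$. By induction the boundary of each copy has degree zero. Summing over the eight copies in $A_j$ gives $\deg C_j^-=\deg C_j^+$. The gluing gives $\deg C^+_{j+1}=3\deg C_j^-$. Hence
$$\deg C_k^-=3^k\deg\partial X_k .$$
In $X_k$ the loop $C_k^-$ has $4\cdot3^{k-1}$ edges, so $|\deg C_k^-|<3^k$. Therefore $\deg\partial X_k=0$. ∎

**Proposition 3.2.** $\operatorname{asdim}Y\ge2$.

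*Proof.* Suppose that two 2-disjoint $D$-bounded families cover $Y$. Then each square meets at most two members of the cover. Take a $k$-tile with $2^k>D$, so that no member meets two opposite sides of it.

Label a member 1 if it meets the left side, 2 if it meets the bottom side but not the left, and 3 otherwise. Give each vertex of the tile the label of some member containing it. No square carries all three labels.

The labels on the left, bottom, right and top sides lie in $\{1\}$, $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$ respectively. So the boundary of the tile goes once around the triangle, contrary to Proposition 3.1. ∎

**The upper bound.** Let $S=\partial(Q\times I)$ be the surface of the unit cube, viewed as a square complex.

**Proposition 3.3.** *There are a constant $\lambda$ and maps $F_k:M_k\times I\to S$, $k\ge 1$, such that*

1. *$F_k=\phi\times\mathrm{id}$ on $\partial M_k\times I\cup M_k\times\{0,1\}$;*
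2. *$F_k(x,t)$ is $\lambda$-Lipschitz in $x$ and $3^k\lambda$-Lipschitz in $t$.*

*Proof.* We first construct two maps $g$ and $h$ that do not depend on $k$.

The space $A\times I$ is PL homeomorphic to the product of a circle and a square, and a square retracts onto three of its sides. So there is a PL retraction of $A\times I$ onto $C^+\times I\cup A\times\{0,1\}$. Let $g:A\times I\to S$ be this retraction followed by $f\times f\times\mathrm{id}$.

Let $a$ and $b$ be the centers of the bottom and top faces of the cube. The half-turn $\theta(u,v,t)=(u,1-v,1-t)$ is an orientation preserving isometry of $S$ that exchanges them. The restriction $\sigma=g|_{C^-\times I}$ equals $a$ for $t=0$ and $b$ for $t=1$. Hence it extends to $C^-\times\mathbf R$ by the rule $\sigma(x,t+1)=\theta\sigma(x,t)$.

Define $h$ on the torus $\partial(A\times I)$ to be $a$ on $A\times\{0\}$, to be $b$ on $A\times\{1\}$, and
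$$h(x,t)=\sigma(w(x),t)\ \text{ for }x\in C^+,\qquad h(x,t)=\sigma(x,3t)\ \text{ for }x\in C^-. \tag{$*$}$$
A map of a cylinder to $S$ that is constant on each end has a degree. Let $d$ be the degree of $\sigma$ on $C^-\times I$. The first map in $(*)$ has degree $3d$, because $w$ has degree 3. The second also has degree $3d$, because it is the concatenation of $\sigma$, $\theta\sigma$ and $\sigma$. Since $\partial A=C^+-C^-$, the map $h$ has degree zero on the torus.

By Hopf's theorem $h$ extends to a PL map $A\times I\to S$. Extend it further to $A\times\mathbf R$ by $h(x,t+1)=\theta h(x,t)$. As $\theta^3=\theta$, the formulas $(*)$ hold for all real $t$.

Now put
$$F_k(x,t)=\begin{cases}g(x,t),&x\in A_0,\\ h(x,3^{j-1}t),&x\in A_j,\ 1\le j\le k.\end{cases}$$
This equals $\sigma(x,3^jt)$ on $C_j^-$ and $\sigma(w(x),3^jt)$ on $C^+_{j+1}$, so it respects the gluing. Condition (1) holds on $A_0$ by the choice of $g$. It holds on $A_j$ because $h(x,0)=a$ and $h(x,m)=b$ for odd $m$. Condition (2) holds with $\lambda$ a common Lipschitz constant of $g$ and $h$. ∎

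**Theorem 3.4.** *The proper geodesic metric space $Y$ has bounded geometry and satisfies*
$$\operatorname{asdim}Y=\operatorname{asdim}(Y\times\mathbf R)=2 .$$

*Proof.* Since $Y$ embeds isometrically in $Y\times\mathbf R$, by Propositions 2.1 and 3.2 it remains to show that $\operatorname{asdim}(Y\times\mathbf R)\le2$.

Fix $k\ge2$. Divide $Y_k\times\mathbf R$ into unit cubes and let $P$ be the 2-skeleton, with its own path metric. Each cube corresponds to a piece $M_k\times[j,j+1]$ of $Y_{k-1}\times\mathbf R$. Map this piece to the boundary of its cube by $F_k$. By (1) these maps fit together into a map $G:Y_{k-1}\times\mathbf R\to P$. Define
$$\Psi:Y\times\mathbf R\to P,\qquad \Psi(y,t)=G\bigl(p_{k-1}(y),\,6^{-k}t\bigr).$$
By (2), $\Psi$ is $\epsilon$-Lipschitz with $\epsilon=2^{1-k}\lambda$.

For each cell $\tau$ of $P$ let $U_\tau=\{\beta_\tau\circ\Psi\ge1/3\}$. These sets cover $Y\times\mathbf R$ by (B1). Sort them into three families according to $\dim\tau$. By (B2), different sets in one family are at least $1/(6\epsilon)$ apart, and this number tends to infinity with $k$.

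Finally, $Y\times\mathbf R$ is the union of the pieces $T\times[6^kj,6^k(j+1)]$, where $T$ is a $k$-tile, and $\Psi$ maps each piece to the boundary of the corresponding cube. By (B3), $U_\tau$ is covered by the pieces whose cubes contain $\tau$. These cubes have a common vertex, so the pieces have a common point. Hence $\operatorname{diam}U_\tau\le2(\operatorname{diam}X_k+6^k)$ for all $\tau$. ∎

## §4 The asymptotic Alexandroff theorem

This section is independent of §§2–3. As in [Dr2, §3], the proof is a bounded form of the classical obstruction argument. We shorten it by working on finite subsets and mapping to a single simplex, in the spirit of the comparison of asdim with the dimension of the Higson corona in [Dr1].

**Definition of $\operatorname{asdim}_{\mathbf Z}$.** We follow [Dr2, §2]. Let $X$ be a proper metric space and $B\subset Z\subset X$. The set $aCov(Z)$ consists of the covers of $Z$ by bounded open sets with two properties. Each bounded set meets finitely many members, and for each $R$ every sufficiently remote $R$-ball of $Z$ lies in a member. One cover *refines another at infinity* if all but finitely many of its members lie in members of the other.

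In the nerve $N(\mathcal U)$, let $N(\mathcal U|_B)$ consist of the simplices whose vertices have a common point in $B$. Take the bounded integral cochains on $N(\mathcal U)$ that vanish on $N(\mathcal U|_B)$, modulo the finitely supported ones. The direct limit of their cohomology over $aCov(Z)$ is $AH^*(Z,B)$. The dimension $\operatorname{asdim}_{\mathbf Z}X$ is the supremum of those $n$ for which some $AH^n(Z,B)$ is nonzero. It is 0 if there are none.

The statement of the first lemma is from [Dr1].

**Lemma 4.1.** *If $\operatorname{asdim}X\le n$, then every $\mathcal U\in aCov(Z)$ is refined at infinity by some $\mathcal V\in aCov(Z)$ of multiplicity at most $n+1$ outside a bounded set.*

*Proof.* We may assume that $Z$ is unbounded. For each $r$ there is a uniformly bounded partition of $Z$ such that every $r$-ball meets at most $n+1$ parts. We can choose such partitions $\mathcal P_i$ for $r=i=1,2,\dots$, each coarser than the one before. Indeed, if $\mathcal P_i$ is $D$-bounded, mark a point in each of its parts and take a partition for $r=i+1+D$. Then merge the parts of $\mathcal P_i$ whose marked points lie in the same new part.

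Let $\ell(y)$ be the largest $i$ such that the $i$-neighborhood of the part $\mathcal P_i(y)\ni y$ lies in a member of $\mathcal U$, or 0 if there is no such $i$. Then $\ell$ is finite and tends to infinity. For $\ell(y)\ge1$ put $W(y)=\mathcal P_{\ell(y)}(y)$. The function $\ell$ is constant on $W(y)$, so any two of these sets are equal or disjoint.

For each such set $W$, let $V_W$ be the interior of
$$\{x\mid\text{for some }i\ge1\text{ the ball }B_i(x)\text{ meets }W\text{ and }\ell\ge i\text{ on }B_i(x)\}.$$
By the definition of $\ell$, some member of $\mathcal U$ contains $W\cup V_W$. A bounded set meets finitely many members of $\mathcal U$ and, by properness, finitely many parts of $\mathcal P_1$. It follows that a bounded set meets finitely many $V_W$. Since $\ell\to\infty$, for each $R$ we have $B_R(y)\subset V_{W(y)}$ for all sufficiently remote $y$.

Given a point $x$ of some $V_W$, take the largest $i$ with $\ell\ge i$ on $B_i(x)$. Every $W$ meeting this ball is a union of parts of $\mathcal P_i$. Hence $x$ lies in at most $n+1$ sets $V_W$. These sets and one large open ball form $\mathcal V$. ∎

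Let $\mu$ be the fundamental cocycle of $(\Delta^n,\partial\Delta^n)$. Simplicial complexes now carry the $\ell_1$-metric of their barycentric coordinates.

**Lemma 4.2.** *Let $n\ge1$, let $K$ be a finite complex of dimension at most $n$, and let $q:(K,L)\to(\Delta^n,\partial\Delta^n)$ be simplicial. Suppose that $q^*\mu=\delta\gamma$, where $\gamma$ is integral, vanishes on $L$, and $|\gamma|\le m$. Then $q|_L$ extends to a map $q':K\to\partial\Delta^n$ with a modulus of continuity that depends only on $n$ and $m$.*

*Proof.* For $n=1$ identify $\Delta^1$ with $[0,1]$. The integer function $q-\gamma$ takes equal values at the ends of each edge. Truncate it to $\{0,1\}$ and extend it by constants.

For $n\ge2$ alter $q$ on each $(n-1)$-simplex $\tau$, keeping it fixed on $\partial\tau$, by the element $-\gamma(\tau)$ of $\pi_{n-1}(\partial\Delta^n)=\mathbf Z$. Make no change if $\gamma(\tau)=0$. On the boundary of each $n$-simplex the new map has degree $q^*\mu-\delta\gamma=0$, so it extends over that simplex. If $\gamma$ vanishes on all its faces, use $q$ itself as the extension.

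Order the vertices of $K$, and let the choice on each simplex depend only on the values of $q$ at its vertices and of $\gamma$ on its faces. Then the restrictions of $q'$ to simplices come from a finite list determined by $n$ and $m$. This gives a common modulus of continuity on simplices, as it does for $n=1$.

Finally, let $z,z'\in K$ be at distance $\epsilon<1$. Their normalized coordinatewise minimum lies in the carriers of both, within $\epsilon$ of each. This gives a modulus of continuity on $K$. ∎

**Theorem 4.3.** *If $X$ is a proper metric space and $\operatorname{asdim}X=n<\infty$, then $\operatorname{asdim}_{\mathbf Z}X=n$.*

*Proof.* The nerves given by Lemma 4.1 have finitely many simplices of dimension greater than $n$. So $\operatorname{asdim}_{\mathbf Z}X\le n$. For the reverse inequality we may assume that $n\ge1$.

An *$r$-chain* is a finite sequence of points with steps of length at most $r$. Call a coloring in $n$ colors *$D$-good* if all monochromatic $r$-chains have diameter at most $D$. Since $\operatorname{asdim}X>n-1$, we can fix $r$ so that $X$ has no $D$-good coloring for any $D$. The complement of a bounded set has none either, since adding that set to one color increases $D$ by a bounded amount. By compactness of the space of colorings, for each $D$ there are arbitrarily remote finite sets with no $D$-good coloring.

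For each $i$ choose $r$-disjoint $D_i$-bounded families $\mathcal U_i^0,\dots,\mathcal U_i^n$ such that every $i$-ball of $X$ lies in a member of one of them. They are obtained by thickening $(r+2i)$-disjoint families. Choose finite sets $Z_i$ with no $D_i$-good coloring, each at distance greater than $i$ from the preceding ones. Put
$$Z=\bigcup_iZ_i,\qquad O_c=\bigcup_i\bigcup_{U\in\mathcal U_i^c}(U\cap Z_i),\qquad B=Z\setminus(O_0\cap\dots\cap O_n).$$
The nonempty sets $U\cap Z_i$ above form a cover $\mathcal U\in aCov(Z)$. Assign to each of them an index $c$ for which it lies in $O_c$. This defines a simplicial map
$$q:(N(\mathcal U),N(\mathcal U|_B))\to(\Delta^n,\partial\Delta^n).$$
We claim that $q^*\mu$ is nonzero in $AH^n(Z,B)$.

Suppose not. Pass to a suitable refinement at infinity $\mathcal V$, and write $q$ also for the composition with the refinement map. Then $q^*\mu=\delta\gamma$ off finitely many simplices, where $\gamma$ is a bounded relative cochain. We may take $\mathcal V$ as in Lemma 4.1.

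For large $i$ the members of $\mathcal V$ that meet $Z_i$ lie in $Z_i$. Lemma 4.2 applies to their nerve $K_i$, relative to $K_i\cap N(\mathcal V|_B)$, and gives equicontinuous maps $q_i':K_i\to\partial\Delta^n$. Let $\pi_i:Z_i\to K_i$ have coordinates proportional to $d(x,Z\setminus V)$, and put $g_i=q'_i\pi_i$. These maps have two properties.

(a) *If the $c$-th coordinate of $g_i(x)$ is positive, then $x\in O_c$.* This is automatic for $x\notin B$. For $x\in B$ it follows from $g_i(x)=q\pi_i(x)$.

(b) *The maximum of $\|g_i(x)-g_i(y)\|$ over pairs with $d(x,y)\le r$ tends to zero as $i\to\infty$.* Indeed, the functions $d(\cdot,Z\setminus V)$ are 1-Lipschitz, at most $n+1$ of them are nonzero at a point of $Z_i$, and their sum tends to infinity.

For $x\in Z_i$ use (B1) to choose a face $\tau(x)$ of $\partial\Delta^n$ with $\beta_{\tau(x)}(g_i(x))\ge1/n$. Color $x$ by $\dim\tau(x)\in\{0,\dots,n-1\}$. By (b) and (B2), for large $i$ the face $\tau(x)$ is constant along each monochromatic $r$-chain. If $c$ is a vertex of this face, then by (B3) and (a) the chain lies in $O_c$. It therefore lies in one member of $\mathcal U_i^c$. So the coloring is $D_i$-good, which contradicts the choice of $Z_i$. ∎
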